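# Entangled Observers and the Origin of Probability in Everettian Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Sebens and Carroll derived the Born rule from the principle that an observer's self-locating credences should not depend on her environment. Their proof requires her to be in exactly the same physical state on every branch. Here that requirement is removed. I first find all the credence rules that satisfy their principle. It forces the Born value precisely when the outcome is uncorrelated with the observer, and one absorbed photon can make every value permissible. I then add that imperceptible changes confined to the observer should not affect her credences either. In finite dimensions, even counting physically distinct copies of oneself respects both principles. Nevertheless, for continuous rules, they force the Born rule however entangled the observer may be if and only if her algebra of observables is a factor of type III₁, the type found in quantum field theory. For that type, measurability in place of continuity already gives the Born rule for generic states. In a finite model with $n$ thermal modes, the largest departure permitted to a Lipschitz rule is of exact order $n^{-1/2}$.

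## 1 Introduction

Everettian quantum mechanics makes do with a quantum state and its unitary evolution. It therefore owes us an account of why squared amplitudes should guide belief. Building on Vaidman ([1998]), Sebens and Carroll ([2018]) found the required uncertainty in the interval after a measurement has been made and before the observer, Alice, learns the result. Their principle *ESP-QM* says that her credences about a detector depend only on the joint reduced state of herself and that detector. From it they obtained the Born rule for finitely many outcomes with rational squared amplitudes, and they extended the result by continuity.

That proof, like its extension to mixed universal states by Chua and Chen ([2023]), places Alice in the same ready state on every branch. For her to be uncertain in such a state, she must have branched without being physically affected, and this idea has been contested (Kent [2015]; McQueen and Vaidman [2019]; Gao [2025]). Once she has been affected, the parties to that dispute agree that there are several copies of her. But then the proof no longer applies.

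This article derives the Born rule for such an observer. The difficulty can be seen in the state

$$\sqrt{p}\,|R_1\rangle_A|1\rangle_D|E_1\rangle+\sqrt{1-p}\,|R_2\rangle_A|2\rangle_D|E_2\rangle ,\tag{1}$$

where $R_1$ and $R_2$ are orthogonal states of Alice that feel the same to her, and $E_1$ and $E_2$ are orthogonal states of the environment. If $p=1/2$, exchanging $R_1$ and $R_2$ preserves her reduced state, and a symmetry argument is available. If $p=2/3$, the usual remedy is to split $E_1$ in two. Here that achieves nothing, since her reduced state still has eigenvalues $2/3$ and $1/3$. In quantum field theory, however, every state of a region is arbitrarily close to a state with so many symmetries that no such remedy is needed.

There are four results. Theorem 1 gives the general solution of *ESP-QM* and contains the theorem of Sebens and Carroll as a special case. Theorem 2 derives the Born rule for arbitrarily entangled observers with algebras of type III₁, using one further invariance principle. Theorem 3 shows that no other type of factor will do. Theorem 4 gives the sharp rate at which a finite model approaches the field-theoretic result.

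In §2 I set up the problem. In §3 I determine what *ESP-QM* implies, and in §4 I derive the Born rule. Finite observers and multiple copies on one branch are treated in §5, and earlier work is discussed in §6. The longer proofs are in the appendices.

## 2 Preliminaries: Entangled Observers, Algebras, and Credence Rules

### 2.1 The Observer Before She Looks

> **One-Photon.** A spin is measured across the room from Alice, whose eyes are shut. If the result is 1, a photon from the detector is absorbed in her skin. If it is 2, no photon is absorbed. She notices nothing in either case.

The resulting state has the form (1). Light crosses the room in nanoseconds, whereas a thought takes milliseconds, so states like this occupy nearly the whole period of her uncertainty. *ESP-QM* does not let her carry over her earlier credences, because her own state has changed. Nor can Sebens and Carroll appeal to a general requirement of diachronic consistency, which they reject ([2018], §5.1 and appendix A).

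### 2.2 Algebras and States

Let $\mathcal A$ be the algebra of Alice's observables, restricted to the subspace on which she has her present experience. I assume that $\mathcal A$ is a *factor*, a von Neumann algebra with trivial centre, that it has separable predual, and that $\mathcal A\neq\mathbb C$.

In elementary quantum mechanics $\mathcal A$ is of type I, consisting of all bounded operators on a Hilbert space. In relativistic field theory, under standard assumptions and apart from a possible centre, the algebra of a bounded region is the hyperfinite factor of type III₁ (Buchholz *et al.* [1987]). Restricting it to the range of one of its non-zero projections gives an isomorphic factor. Such algebras have no density matrices, so states must be treated as expectation functionals. All states and positive functionals below are normal.

For a unitary $u\in\mathcal A$, write $(u\cdot\varphi)(a)=\varphi(u^*au)$. I use the standard representation of $\mathcal A$ on a Hilbert space $\mathcal H$ (Haagerup [1975]). It has an antiunitary involution $J$ with $J\mathcal AJ=\mathcal A'$. Each positive functional $\varphi$ has a canonical purification $\xi_\varphi\in\mathcal H$, and

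$$J\xi_\varphi=\xi_\varphi,\qquad \xi_{u\cdot\varphi}=uJuJ\xi_\varphi,\qquad \|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|.\tag{2}$$

For a state $\varphi$ and $0\le x\le1$ in $\mathcal A$, define a positive functional $\varphi[x]\le\varphi$ by

$$\varphi[x](a)=\langle\xi_\varphi,\,aJxJ\,\xi_\varphi\rangle .\tag{3}$$

If $\varphi$ has density matrix $\rho$, then $\varphi[x]$ has density matrix $\rho^{1/2}x\rho^{1/2}$. Let $s$ be the support projection of $\varphi$. From (2),

$$\varphi[x]=\varphi[sxs],\qquad \varphi[x](1)=\varphi(x),\qquad (u\cdot\varphi)[uxu^*]=u\cdot(\varphi[x]).\tag{4}$$

The projection onto $\overline{\mathcal A\xi_\varphi}$ is $JsJ$. The commutant Radon–Nikodym theorem therefore says that $x\mapsto\varphi[x]$ is an order isomorphism from $\{x:0\le x\le s\}$ onto $\{\chi:0\le\chi\le\varphi\}$.

Finally, if $y_i\ge0$ and $\sum_iy_i=1$, then for any states $\varphi,\psi$,

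$$\sum_i\|\varphi[y_i]-\psi[y_i]\|\le2\|\varphi-\psi\|^{1/2}.\tag{5}$$

Indeed, $\varphi[y]$ is the functional of the vector $Jy^{1/2}J\xi_\varphi$, and the functionals of two vectors $\eta,\zeta$ differ by at most $\|\eta-\zeta\|(\|\eta\|+\|\zeta\|)$. Summing and applying Cauchy–Schwarz and (2) gives (5).

### 2.3 Credence Rules

Following Sebens and Carroll, consider two displays that can be wired in different ways. Each has readings $1,2,\dots$. A *post-measurement state* is a unit vector

$$\Psi=\sum_{i,j}\Psi_{ij}\otimes|i\rangle_{D1}|j\rangle_{D2},\qquad\Psi_{ij}\in\mathcal H\otimes\ell^2,$$

whose readings have been recorded by the environment: $\langle\Psi_{ij},a\Psi_{kl}\rangle=0$ whenever $a\in\mathcal A$ and $(i,j)\ne(k,l)$. Put $\varphi_{ij}(a)=\langle\Psi_{ij},a\Psi_{ij}\rangle$. Every array of positive functionals summing to a state arises in this way, by taking $\Psi_{ij}=\xi_{\varphi_{ij}}\otimes e_{ij}$ with the $e_{ij}$ orthonormal.

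A *credence rule* assigns to each such $\Psi$ a probability distribution over its branches, the pairs $(i,j)$ with $\Psi_{ij}\neq0$. Two propositions true on the same branches thus get the same credence, as in Step 3 of Sebens and Carroll's proof.

The reduced state of Alice and the first display amounts to the sequence $\boldsymbol\varphi=(\varphi_1,\varphi_2,\dots)$, where $\varphi_i=\sum_j\varphi_{ij}$. Call this the display's *profile*, and define the second display's profile likewise. The sum $\varphi=\sum_i\varphi_i$ is Alice's own state, and $\varphi_i(1)$ is the Born weight of reading $i$.

> **ESP-QM.** For each display, Alice's credences about its reading depend only on its profile.

The distance between profiles is $\sum_i\|\varphi_i-\psi_i\|$. In type I this is the trace-norm distance between the reduced density matrices of Alice and the display. A rule satisfying *ESP-QM* is *continuous*, or *measurable*, if the credence in each reading is a continuous, or Borel, function of the profile.

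## 3 The Reach of Epistemic Separability

### 3.1 Solving ESP-QM

By §2.2, each profile determines unique operators $0\le x_i\le s$ with $\varphi_i=\varphi[x_i]$, and they satisfy $\sum_ix_i=s$. In finite dimensions $x_i=\rho^{-1/2}\rho_i\rho^{-1/2}$, which is the correspondence between ensembles and measurements studied by Hughston *et al.* ([1993]).

**Theorem 1.** *For every rule satisfying ESP-QM there is a unique map $T$ from states of $\mathcal A$ to states of $\mathcal A$, with the support of $T\varphi$ contained in that of $\varphi$, such that for either display*

$$P(i|\boldsymbol\varphi)=(T\varphi)(x_i).\tag{6}$$

*Every such map arises from a rule satisfying ESP-QM. The Born rule holds for all profiles with sum $\varphi$ if and only if $T\varphi=\varphi$.*

**Proof. Step 1.** Wiring the displays to show the same reading shows that their credences are given by the same function $P$ of the profile. Now take a set $I$ of readings, and wire the second display to show 1 if the first reading lies in $I$ and 2 otherwise. With $\varphi_I=\sum_{i\in I}\varphi_i$, we get

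$$\sum_{i\in I}P(i|\boldsymbol\varphi)=f_\varphi(\varphi_I),\qquad\text{where }f_\varphi(\chi)=P(1|\chi,\varphi-\chi,0,\dots).\tag{7}$$

**Step 2.** Taking $I$ to be a singleton gives $P(i|\boldsymbol\varphi)=f_\varphi(\varphi_i)$. Any finite or countable family of positive functionals with $\sum_k\chi_k\le\varphi$ can be completed to a profile by adding the remainder. So (7) gives $f_\varphi(\sum_k\chi_k)=\sum_kf_\varphi(\chi_k)$. Also $f_\varphi(0)=0$ and $f_\varphi(\varphi)=1$.

**Step 3.** Put $m(x)=f_\varphi(\varphi[x])$ for $0\le x\le1$. This function is non-negative and additive. As in Busch ([2003]), it is therefore monotone and homogeneous under rational scalars, hence homogeneous under real scalars in $[0,1]$, and it extends to a positive linear functional with $m(1)=1$.

By Step 2, $m$ is additive on countable orthogonal families of projections. Every orthogonal family of non-zero projections in $\mathcal A$ is countable, so $m$ is normal. By (4), $m(1-s)=0$. Setting $T\varphi=m$ gives (6). Uniqueness follows because (6) implies

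$$(T\varphi)(x)=P(1|\varphi[x],\varphi[1-x],0,\dots).\tag{8}$$

**Step 4.** Conversely, given $T$, write $\varphi_{ij}=\varphi[x_{ij}]$ with $0\le x_{ij}\le s$, and give the pair $(i,j)$ credence $(T\varphi)(x_{ij})$. These numbers sum to one, vanish when $\Psi_{ij}=0$, and have the marginals (6). The last assertion follows from (6), (8) and $\varphi[x](1)=\varphi(x)$. ∎

### 3.2 When the Born Rule Follows

**Corollary 1.** *Fix a profile and a reading $i$. The credences that rules satisfying ESP-QM can give to $i$ form an interval with endpoints*

$$\alpha=\sup\{t:t\varphi\le\varphi_i\},\qquad\beta=\inf\{t:\varphi_i\le t\varphi\}.$$

*Every interior value is given by a continuous rule. Thus ESP-QM forces the Born value, with or without continuity, exactly when $\varphi_i$ is a multiple of $\varphi$.*

**Proof.** Since $\alpha s\le x_i\le\beta s$, (6) puts the credence in $[\alpha,\beta]$. For any positive invertible $M\in\mathcal A$, the credences $\varphi_{ij}(M)/\varphi(M)$ define a continuous rule satisfying *ESP-QM*. As $M$ ranges over this convex set, $\varphi_i(M)/\varphi(M)$ has infimum $\alpha$ and supremum $\beta$, so it takes every value between them. ∎

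If Alice's state is pure, every $\varphi_i$ is a multiple of it. This recovers the theorem of Sebens and Carroll, with arbitrary amplitudes, countably many outcomes, and no continuity assumption.

In One-Photon, by contrast, $x_1=|R_1\rangle\langle R_1|$ and all of $[0,1]$ is permitted. The same holds whenever $R_1$ and $R_2$ are linearly independent, however close they are. For then $x_1$ and $x_2$ have rank one and sum to a projection of rank two, so they are orthogonal projections.

Field theory at first makes matters worse. Suppose that reading 1 records a projection $E\neq0,1$ commuting with $\mathcal A$, measured in a vector $\Omega$ for which $\mathcal A\Omega$ is dense. Local algebras have this density property in the vacuum (Reeh and Schlieder [1961]). Then

$$\frac{\varphi_1(b^*b)}{\varphi(b^*b)}=\frac{\|Eb\Omega\|^2}{\|b\Omega\|^2}$$

comes arbitrarily near both 0 and 1 as $b$ ranges over $\mathcal A$. So $\alpha=0$ and $\beta=1$ even before any signal from the detector arrives.

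## 4 The Epistemic Irrelevance of Imperceptible Changes

### 4.1 Internal Invariance

Corollary 1 shows that some further premise is unavoidable. The rules in its proof favour copies of Alice according to an imperceptible feature $M$, such as the energy stored in one patch of skin. The following principle excludes them.

> **Internal Invariance.** For every unitary $u\in\mathcal A$, the profiles $(\varphi_1,\varphi_2,\dots)$ and $(u\cdot\varphi_1,u\cdot\varphi_2,\dots)$ receive the same credences.

By the definition of $\mathcal A$, such a change leaves Alice's experience as it was. It is the same change on every branch, and it involves no interaction with the detector or the environment. When her state is pure, the principle already follows from *ESP-QM*.

One could instead reclassify Alice's imperceptible degrees of freedom as environment and apply the original proof. On that reading *ESP-QM* says that her credences depend only on the numbers $\varphi_i(1)$, which implies both of the principles used here. It also declares irrelevant those interactions that turn one copy of her into several physically distinct copies. That is just what a defender of counting, in the spirit of Elga ([2004]), denies.

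The present principles make no such claim. In finite dimensions, take $T\rho=s/\operatorname{rank}\rho$. If the readings leave Alice in linearly independent pure states, the non-zero $x_i$ are orthogonal projections of rank one, and (6) gives every copy of her equal credence. By Theorem 1 and part (a) of the next lemma, this *counting rule* satisfies both principles.

**Lemma 1.** *Let a rule satisfy ESP-QM.*

*(a) It satisfies Internal Invariance if and only if $T(u\cdot\varphi)=u\cdot T\varphi$ for all $u$ and $\varphi$.*

*(b) If $T$ is norm continuous, the rule is continuous.*

**Proof.** Part (a) follows from (4), (6) and (8).

For (b), let $\boldsymbol\varphi^{(n)}\to\boldsymbol\varphi$ and fix $i$. Any subsequence of the operators $x_i^{(n)}$ has a further subsequence converging ultraweakly to some $x$. Since $\xi_{\varphi^{(n)}}\to\xi_\varphi$ in norm, (3) gives $\varphi[x]=\varphi_i$, so $sxs=x_i$. Along that subsequence, $(T\varphi^{(n)})(x_i^{(n)})\to(T\varphi)(x)=(T\varphi)(x_i)$. Hence the whole sequence of credences converges to this value. ∎

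### 4.2 Deriving the Born Rule for Entangled Observers

**Theorem 2.** *Let $\mathcal A$ be of type III₁, and let a rule satisfy ESP-QM and Internal Invariance.*

*(a) The rule agrees with the Born rule on a dense set of profiles, and hence at every profile where it is continuous. In particular, a continuous rule gives $P(i|\boldsymbol\varphi)=\varphi_i(1)$ for every profile.*

*(b) If the rule is measurable, there is a comeagre set of states $\varphi$ such that the Born rule holds for every profile with sum $\varphi$.*

A set is comeagre if it contains a countable intersection of dense open sets.

Call a faithful state $\omega$ *balanced* if only the scalars in $\mathcal A$ commute with its whole symmetry group $G_\omega=\{u:u\cdot\omega=\omega\}$. In finite dimensions only the maximally mixed state is balanced, so this notion generalizes that of equal amplitudes.

**Proof of (a). Step 1: Balanced states obey the Born rule.** Let $\omega$ be balanced and $a\in\mathcal A$. Let $K$ be the ultraweakly closed convex hull of $\{u^*au:u\in G_\omega\}$. The set $K\xi_\omega$ is convex and weakly compact, and $\omega$ is faithful, so exactly one $b\in K$ minimizes $\omega(b^*b)$. Conjugation by $G_\omega$ preserves both $K$ and this quantity. Hence $b$ commutes with $G_\omega$ and is a scalar. Since $\omega$ is constant on $K$,

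$$\omega(a)1\in K.\tag{9}$$

By Lemma 1(a), $T\omega$ is invariant under $G_\omega$, so it too is constant on $K$. Thus $(T\omega)(a)=\omega(a)$.

**Step 2: A balanced state exists.** The hyperfinite factor of type III₁ is unique (Haagerup [1987]). It can be realized as the infinite tensor product of $3\times3$ matrix algebras, each in the state proportional to $\operatorname{diag}(1,e,e^{\sqrt2})$ (Araki and Woods [1968]). The product state $\omega$ is faithful. Finite permutations of the tensor factors are implemented by unitaries in $G_\omega$.

Let $b$ commute with $G_\omega$, and let $a$ act on finitely many factors. Moving $a$ by such permutations to factors beyond the $n$th gives operators $a_n$ with $\omega(a_nb)=\omega(ab)$. The vector $b\xi_\omega$ is a norm limit of vectors $c\xi_\omega$ with $c$ acting on finitely many factors, and for each such $c$ we eventually have $\omega(a_nc)=\omega(a)\omega(c)$. Hence $\omega(ab)=\omega(a)\omega(b)$. As the vectors $a^*\xi_\omega$ are dense, $b\xi_\omega=\omega(b)\xi_\omega$, and $b$ is a scalar.

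This settles the case relevant to field theory. For other III₁ factors with separable predual, Haagerup ([1987], Theorem 3.1) proved that a balanced state exists if the bicentralizer is trivial. That it always is trivial is the recent solution of Connes' bicentralizer problem (Houdayer and Marrakchi [2026]; see also Zhou [2026]). Nothing else in this article uses that solution.

**Step 3: Balanced states are dense.** In a III₁ factor with separable predual, the unitary orbit of any state is norm dense in the set of all states (Connes and Størmer [1978]). Every state in the orbit of a balanced state is balanced.

**Step 4: Approximating a profile.** Given $\boldsymbol\varphi$, put $y_1=x_1+1-s$ and $y_i=x_i$ for $i>1$. Then $\sum_iy_i=1$ and $\varphi_i=\varphi[y_i]$. Choose balanced states $\omega_n\to\varphi$. The profiles $(\omega_n[y_i])_i$ receive Born credences by Step 1, and they converge to $\boldsymbol\varphi$ by (5). Since the Born weights are continuous, (a) follows. ∎

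Part (b) is proved in appendix A, where it is also shown that measurability cannot be omitted. The finite-dimensional counting rule is measurable. So all the constraints on credence in (b) are ones that it satisfies, and the difference in the conclusion comes from the algebra alone.

The condition on the algebra is also necessary, as appendix B shows.

**Theorem 3.** *If $\mathcal A$ is not of type III₁, some continuous rule satisfies ESP-QM and Internal Invariance and differs from the Born rule.*

## 5 Varieties of Observer

### 5.1 Finite Observers

If quantum gravity gives each region a finite-dimensional Hilbert space, Theorem 3 precludes an exact result from these premises. An approximate one survives. Call a rule *$L$-Lipschitz* if each credence changes by at most $L$ times the distance between profiles.

> **Warm-Alice.** One finite-dimensional part of Alice is correlated with the display in an arbitrary way, with profile $(\rho_i)$ and state $\rho=\sum_i\rho_i$. She also contains $n$ two-level modes with energies $1/n,2/n,\dots,1$, at unit temperature and uncorrelated with the display. Her full profile is $(\rho_i\otimes\gamma_n)$, where
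> $$\gamma_n=\bigotimes_{j=1}^n\frac{\operatorname{diag}(1,e^{-j/n})}{1+e^{-j/n}}.$$

**Theorem 4.** *There is an absolute constant $C$ such that, in Warm-Alice, every $L$-Lipschitz rule satisfying ESP-QM and Internal Invariance obeys*

$$|P(i)-\operatorname{Tr}\rho_i|\le CL\left(\frac{S(\rho)}{\sqrt n}+\frac1n\right),\qquad S(\rho)=-\operatorname{Tr}\rho\log\rho.\tag{10}$$

*Conversely, let $(\rho_i)$ be the profile of (1), with $0<p<1$ and $p\ne1/2$. There is $c_p>0$ such that, for every $n$, some 5-Lipschitz rule satisfying both principles has $|P(1)-p|\ge c_p/\sqrt n$.*

The proof is in appendix C. Modes that carry no information about the outcome thus drive her credences towards the Born values.

### 5.2 Many Copies on One Branch

Sebens and Carroll also propose weighting every copy of Alice by the squared amplitude of its branch when several copies share a branch. Their argument requires physically identical copies related by spacetime symmetries. Theorem 2 lifts both requirements for copies in independent laboratories.

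Let a III₁ factor $\mathcal M$ contain commuting laboratory algebras $\mathcal M_1,\dots,\mathcal M_m$, and suppose that any choice of states for them has a product extension to $\mathcal M$. Let the projection $q_r\in\mathcal M_r$, with $q_r\ne0,1$, say that laboratory $r$ holds a copy. Put $\chi_r(a)=\langle\Psi,q_raq_r\Psi\rangle$ for $a\in\mathcal M_r$, put $w_r=\chi_r(1)$, and suppose $W=\sum_rw_r>0$. Let $q$ project onto the subspace where exactly one laboratory is occupied.

**Corollary 2.** *Suppose that Alice's credence in being in laboratory $r$:*

*(i) depends only on $(\chi_1,\dots,\chi_m)$ up to a common positive factor; and*

*(ii) when exactly one laboratory is occupied and a display records which, equals the credence given to reading $r$ by a continuous rule satisfying ESP-QM and Internal Invariance for $\mathcal A=q\mathcal Mq$.*

*Then this credence is $w_r/W$ in every state.*

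Condition (i) combines separability, with the laboratories as subsystems, and the assumption that branches containing no copy may be discarded.

**Proof.** For each $r$ with $w_r>0$, let $\psi_r$ be a product state in which laboratory $r$ has state $\chi_r/w_r$ and the others are empty. A post-measurement state with profile $(w_r\psi_r/W)_r$ has laboratory functionals $\chi_r/W$. By (ii) and Theorem 2 its credences are $w_r/W$. By (i) so are those of $\Psi$. ∎

## 6 Comparison to Other Approaches

### 6.1 Symmetry and Fine-graining

Deutsch ([1999]), Zurek ([2005]) and Wallace ([2012]) reach unequal amplitudes by dividing branches into parts of equal amplitude. So do McQueen and Vaidman ([2019]), who justify the step by locality. Short ([2023]) justifies it by forbidding probability to flow between uncoupled worlds, and he already dispenses with continuity. Lela ([2026]) works from stability under refinement, and Saunders ([2021]) counts branches of equal amplitude from the outset.

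All these arguments work in elementary quantum mechanics. If applied to One-Photon, each must therefore contain a premise that the counting rule violates. The two principles of Theorem 2 are both compatible with that rule. They do treat branching in the environment as irrelevant, but they never require indifference to a change in how much Alice is entangled with the world.

Dawid and Friederich ([2022]) argue that *ESP-QM* can be motivated only by the empirical success of quantum mechanics, Born rule included. I retain the principle as a premise and do not claim to have answered them. The results here do show that, for an entangled observer, it is much weaker than the Born rule.

### 6.2 Gleason's Theorem and Embezzlement

Gleason ([1957]) and Busch ([2003]) show that additive, non-contextual probabilities are given by some state, and Nenashev ([2014]) connects this with envariance. Theorem 1 is a result of that kind, with non-contextuality derived from the two displays. The problem remaining after it is to show that the representing state $T\varphi$ is the physical state $\varphi$. Theorems 2 and 3 settle when this can be done.

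Colbeck and Renner ([2012]) and Leegwater ([2016]) use embezzling states to pass from maximally entangled states to general ones. Their aim is to exclude more informative hidden variables, and they assume quantum statistics. Van Luijk *et al.* ([2024]) characterize type III₁ by the possibility of embezzling entanglement from every state. Their work is the closest precedent for the physical use made here of the Connes–Størmer and Haagerup–Størmer theorems, though it does not concern the origin of probability.

## 7 Conclusion

*ESP-QM* determines Alice's credence in an outcome exactly when she is physically uncorrelated with it. Together with *Internal Invariance* and continuity, it determines her credences however entangled she is, provided that her observables form a factor of type III₁. No other factor has this property, although a finite thermal system can approximate it.

Three matters are left open. First, I have assumed that the displays are exactly decohered, and have not addressed how branches emerge. Second, the exact result depends on representing Alice by the algebra of a region, and her experience by a projection in it. Third, Corollary 2 covers finitely many independent laboratories, and does not reach causally connected copies or infinite populations.

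## Appendix A: Measurable Rules

**Proof of Theorem 2(b).** Let $\mathcal S$ be the state space with the norm topology, and $\mathcal U$ the unitary group of $\mathcal A$ with the strong topology. Both are Polish, and $\mathcal U$ acts continuously on $\mathcal S$ by isometries.

By (5) and (8), $\varphi\mapsto(T\varphi)(a)$ is Borel for every $a$. The norm of a functional is a supremum over a countable ultraweakly dense subset of the unit ball, and $\mathcal S$ is separable, so $T$ is Borel. Its restriction to some dense $G_\delta$ set $\mathcal C_0$ is therefore continuous (Kechris [1995], 8.38).

Form the Vaught transform

$$\mathcal C=\{\varphi:v\cdot\varphi\in\mathcal C_0\text{ for a comeagre set of }v\in\mathcal U\}.$$

This set is invariant under $\mathcal U$. For each $v$, the set of $\varphi$ with $v\cdot\varphi\in\mathcal C_0$ is comeagre, so $\mathcal C$ is comeagre by the Kuratowski–Ulam theorem (Kechris [1995], 8.41).

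Fix $\varphi\in\mathcal C$ and suppose $u_n\cdot\varphi\to\varphi$. By intersecting countably many comeagre sets, choose $v$ such that $v\cdot\varphi$ and all the $vu_n\cdot\varphi$ lie in $\mathcal C_0$. Then $T(vu_n\cdot\varphi)\to T(v\cdot\varphi)$, and Lemma 1(a) gives $u_n\cdot T\varphi\to T\varphi$. Thus for each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that

$$\|u\cdot\varphi-\varphi\|<2\delta\quad\Longrightarrow\quad\|u\cdot T\varphi-T\varphi\|<\varepsilon .$$

Choose a balanced $\omega$ with $\|\omega-\varphi\|<\delta$. Every $u\in G_\omega$ satisfies the left-hand inequality. So if $\|a\|\le1$, the values of $T\varphi$ on the set $K$ in (9) lie within $\varepsilon$ of $(T\varphi)(a)$. One of those values is $\omega(a)$. Hence $\|T\varphi-\varphi\|\le2\varepsilon$, and since $\varepsilon$ was arbitrary, $T\varphi=\varphi$. ∎

Some regularity is needed. Marrakchi and Vaes ([2024], Theorem A) show that the faithful states for which $G_\varphi$ consists only of phases form a dense $G_\delta$. Using the axiom of choice, pick one such $\varphi$ from each orbit, pick a state $\psi\ne\varphi$, and set $T(u\cdot\varphi)=u\cdot\psi$. Let $T$ fix all other states. The resulting rule satisfies both principles, yet $T\varphi\neq\varphi$ on a comeagre set.

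## Appendix B: Factors of Other Types

**Proof of Theorem 3.** By Theorem 1 and Lemma 1, it suffices to find a norm-continuous $T\neq\mathrm{id}$ that preserves supports and commutes with the unitary action.

**Types I and II.** States have densities $\rho$ with respect to a trace. For $\lambda>0$ put

$$T_\lambda\rho=\frac{g(\rho)}{\operatorname{Tr}g(\rho)},\qquad g(t)=t+\frac{t}{1+\lambda t}.\tag{11}$$

This preserves supports and commutes with the action. It is continuous, because $\operatorname{Tr}g(\rho)\ge1$ and

$$g(\rho)-g(\sigma)=(\rho-\sigma)+(1+\lambda\rho)^{-1}(\rho-\sigma)(1+\lambda\sigma)^{-1}.$$

Since $g(t)/t$ is strictly decreasing, $T_\lambda$ moves any density with two distinct non-zero eigenvalues.

**Type III, other than III₁.** Let $\mathcal N\supset\mathcal A$ be the continuous core, with its canonical trace $\tau$. Three published facts are needed.

1. There is a positive linear $\mathcal A$-bimodule map $\varphi\mapsto h_\varphi$ from the predual of $\mathcal A$ to the $\tau$-measurable operators, and the generalized singular numbers satisfy $\mu_t(h_\varphi)=\|\varphi\|/t$ (Terp [1981]; Fack and Kosaki [1986]).
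2. For positive $\varphi$, the projection $e_\varphi=1_{(1,\infty)}(h_\varphi)$ satisfies $\tau(ae_\varphi)=\varphi(a)$ for $a\in\mathcal A$. Moreover, $\inf_u\|u\cdot\varphi-\psi\|$ equals the norm of the functional $z\mapsto\tau(z(e_\varphi-e_\psi))$ on the centre of $\mathcal N$ (Haagerup and Størmer [1990]).
3. For these types, that infimum is positive for some pair of states (Connes *et al.* [1985]).

So there is a central $z\in\mathcal N$, with $0\le z\le1$, for which $\tau(ze_\varphi)$ is not the same for all states $\varphi$.

**Step 1: The map.** Applying fact 2 to $\varphi/t$ gives

$$\tau\big(a\,1_{(t,\infty)}(h_\varphi)\big)=\varphi(a)/t.\tag{12}$$

Put $k_\varphi=h_\varphi(1+h_\varphi)^{-1}$. By (12), $\tau(k_\varphi ak_\varphi)=\varphi(a)\int_0^\infty(1+t)^{-2}dt=\varphi(a)$. Define

$$(R\varphi)(a)=\tau(zk_\varphi ak_\varphi),\qquad T\varphi=\frac{\varphi+R\varphi}{1+(R\varphi)(1)},$$

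the first for all positive functionals and the second for states. Since $0\le R\varphi\le\varphi$, the map $T$ preserves supports. Since $k_{u\cdot\varphi}=uk_\varphi u^*$ and $z$ is central, it commutes with the action.

**Step 2: Continuity.** Let $\delta=\|\varphi-\psi\|$ for two states. The operator

$$k_\varphi-k_\psi=(1+h_\varphi)^{-1}(h_\varphi-h_\psi)(1+h_\psi)^{-1}$$

has norm at most one, so by fact 1 its singular numbers are at most $\min(1,\delta/t)$. Integrating their squares gives $\|k_\varphi-k_\psi\|_2^2\le2\delta$. As $\|k_\varphi\|_2=\|k_\psi\|_2=1$, we obtain $\|R\varphi-R\psi\|\le2\sqrt{2\delta}$.

**Step 3: $T$ is not the identity.** Suppose it were. For non-zero positive $\chi$ put $c(\chi)=(R\chi)(1)/\chi(1)$. Then $R\varphi=c(\varphi)\varphi$ for every state $\varphi$.

Take non-zero $\chi_1,\chi_2$ with $\chi_1(1)+\chi_2(1)<1$, and let $\chi_3$ carry the remaining mass. A type III factor contains isometries $v_1,v_2,v_3$ with orthogonal ranges. The state $\varphi=\sum_r\chi_r(v_r^*\,\cdot\,v_r)$ has $k_\varphi=\sum_rv_rk_{\chi_r}v_r^*$. Evaluating $R\varphi=c(\varphi)\varphi$ at $v_rv_r^*$ gives $c(\chi_1)=c(\varphi)=c(\chi_2)$. Any two functionals of mass less than one can be compared in this way with a third of small mass. So $c$ takes a single value $c_0$ on all of them.

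Now fix any state $\varphi$. By (12), the signed measure $B\mapsto\tau((z-c_0)1_B(h_\varphi))$, defined on Borel sets bounded away from zero, has a density $b(t)/t^2$ with $|b|\le1$. For $r>1$, the equation $c(\varphi/r)=c_0$ reads

$$0=\int_0^\infty\frac{b(t)\,dt}{(r+t)^2}=\int_0^\infty e^{-ry}\left[y\int_0^\infty e^{-ty}b(t)\,dt\right]dy .$$

The bracket is bounded and continuous. Uniqueness of the Laplace transform, used twice, gives $b=0$ almost everywhere. Hence $\tau(ze_\varphi)=c_0$ for every state, contradicting the choice of $z$. ∎

## Appendix C: The Rate for Finite Observers

**Proof of Theorem 4.** Below, $C$ and $c$ denote positive absolute constants. Random variables are used only as a notation for weighted sums and integrals.

**Step 1: The form of the rule.** Let $\sigma$ be any density matrix for Alice, with non-zero eigenvalues $\sigma_k$ and corresponding rank-one projections $\pi_k$. By Lemma 1(a), $T\sigma$ commutes with every unitary that commutes with $\sigma$. So $T\sigma=\sum_kt_k\pi_k$, where $t_k$ depends only on the eigenvalue $\sigma_k$.

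The profile $(\sigma_k\pi_k,\sigma-\sigma_k\pi_k)$ gives reading 1 credence $t_k$. Comparing it with $(0,\sigma)$ gives $t_k\le2L\sigma_k$. Comparing it with the image of $(\sigma_l\pi_l,\sigma-\sigma_l\pi_l)$ under the unitary exchanging the $k$th and $l$th eigenvectors gives $|t_k-t_l|\le2L|\sigma_k-\sigma_l|$. Hence, for $\sigma_k\ge\sigma_l$,

$$\left|\frac{t_k}{\sigma_k}-\frac{t_l}{\sigma_l}\right|\le4L\left(1-\frac{\sigma_l}{\sigma_k}\right)\le4L\log\frac{\sigma_k}{\sigma_l}.$$

By linear interpolation there is a $4L$-Lipschitz function $h:\mathbb R\to[0,2L]$ with $T\sigma=\sigma h(\log\sigma)$.

**Step 2: Reduction to a smoothing estimate.** Take $\sigma=\rho\otimes\gamma_n$, with $\rho=\sum_kr_k|k\rangle\langle k|$ and all $r_k>0$. Let $Y$ be the logarithm of an eigenvalue of $\gamma_n$, weighted by that eigenvalue. Then

$$Y=\text{const}-\sum_{j=1}^n\frac jnB_j,$$

where the $B_j$ are independent Bernoulli variables with means $q_j\in[1/4,1/2]$.

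Put $H(a)=\mathbb E\,h(a+Y)$. By (6), $P(i)=\sum_k\langle k|\rho_i|k\rangle H(\log r_k)$, and summing over $i$ gives $\sum_kr_kH(\log r_k)=1$. The numbers $d_k=\langle k|\rho_i|k\rangle-r_k\operatorname{Tr}\rho_i$ satisfy $|d_k|\le r_k$ and $\sum_kd_k=0$. Therefore

$$P(i)-\operatorname{Tr}\rho_i=\sum_kd_k\big(H(\log r_k)-H(0)\big),$$

and (10) will follow from

$$|H(a)-H(0)|\le CL\big(|a|/\sqrt n+1/n\big).\tag{13}$$

**Step 3: Proof of (13).** Fix a Schwartz probability density whose characteristic function $\kappa$ is supported in $[-1,1]$, and let $V$ have this density and be independent of $Y$. Replacing $Y$ by $Y+V/n$ changes $H$ by at most $CL/n$. The modified $H$ has derivative at most $2L\|f'\|_1$ in absolute value, where $f$ is the density of $Y-\mathbb EY+V/n$. It remains to show that $\|f'\|_1\le C/\sqrt n$.

We have $\hat f(t)=\kappa(t/n)\prod_jg_j(t)$, where $g_j$ is the characteristic function of $(j/n)(q_j-B_j)$. These satisfy

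$$|g_j(t)|\le\exp\!\big[-\tfrac3{16}(1-\cos(tj/n))\big],\qquad|g_j'(t)|\le|t|.$$

For $|t|\le n$,

$$\sum_{j=1}^n\big(1-\cos(tj/n)\big)\ge cn\min(t^2,1).$$

When $|t|\le\pi$ this follows from $1-\cos x\ge2x^2/\pi^2$. When $\pi\le|t|\le n$ it follows from $|\sum_j\cos(tj/n)|\le1/|\sin(t/2n)|\le0.7n$.

So $w(t)=t\hat f(t)$ is supported in $[-n,n]$, and the product rule gives

$$|w(t)|\le C|t|e^{-cn\min(t^2,1)},\qquad|w'(t)|\le C(1+nt^2)e^{-cn\min(t^2,1)}.$$

Integrating, $\|w\|_2^2\le Cn^{-3/2}$ and $\|w'\|_2^2\le Cn^{-1/2}$. By Cauchy–Schwarz and Plancherel,

$$\|f'\|_1^2\le\int\frac{dy}{n+y^2}\int(n+y^2)|f'(y)|^2dy=\frac{n\|w\|_2^2+\|w'\|_2^2}{2\sqrt n}\le\frac Cn .$$

**Step 4: The lower bound.** For a finite-dimensional profile $(\eta_i)$ with sum $\eta$, the map (11) gives

$$P(i)=N_i/N,\qquad N_i=\operatorname{Tr}[\eta_i(1+Q)],\qquad N=\operatorname{Tr}[\eta(1+Q)]\ge1,$$

where $Q=(1+\lambda\eta)^{-1}$. Along the segment joining two profiles at distance $\delta$,

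$$\dot N_i=\operatorname{Tr}[\dot\eta_i(1+Q)]-\lambda\operatorname{Tr}[Q\eta_iQ\dot\eta].$$

Since $0\le\lambda Q\eta_iQ\le\lambda\eta(1+\lambda\eta)^{-2}\le1/4$, we get $|\dot N_i|\le9\delta/4$, and likewise $|\dot N|\le9\delta/4$. So the rule is 5-Lipschitz for every $\lambda$.

Define the decreasing function

$$F(y)=1+\mathbb E\big[(1+e^{y+Y-\mathbb EY})^{-1}\big]\in[1,2].$$

Since $\operatorname{Var}Y\le n/4$, Chebyshev's inequality gives $F(-y_0)-F(y_0)\ge1/2$ for $y_0=2\sqrt n+3$. Put $\Delta=|\log(p/(1-p))|$ and $\ell=\lceil2y_0/\Delta\rceil$. Then $F$ falls by at least $1/(2\ell)$ across some interval of length $\Delta$.

Choose $\lambda$ so that $\log(\lambda p)+\mathbb EY$ and $\log(\lambda(1-p))+\mathbb EY$ are the endpoints of that interval, and let $F_1,F_2$ be the values of $F$ at these points. Then

$$|P(1)-p|=\frac{p(1-p)\,|F_1-F_2|}{pF_1+(1-p)F_2}\ge\frac{p(1-p)}{4\ell}\ge\frac{c_p}{\sqrt n}.\qquad∎$$
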